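# A short proof of the calculus structure on the Lie conformal algebra complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sole, Hekmati and Kac showed that the chains of a Lie conformal algebra form a Gerstenhaber algebra acting on the cochain complex by a Cartan calculus. We give a short proof with no finiteness, splitting or unitality assumption. For an algebra that is free over $\mathbb F[\partial]$, we realize chains faithfully as operators whose bracket is a derived bracket, so the axioms hold formally. The general case follows because every Lie conformal algebra is a quotient of one that is free over $\mathbb F[\partial]$.

## 1. Previous results and what is new

Bakalov, Kac and Voronov [BKV] introduced the basic cochain complex of a Lie conformal algebra $R$ with coefficients in a module $M$, together with contractions by elements of $R$. De Sole and Kac [DSK] studied the complex $C^\bullet(R,M)$ and the chains $C_\bullet(R,M)$. When $M$ is a commutative algebra, they constructed a Cartan calculus for 1-chains. De Sole, Hekmati and Kac [DHK, §§4.3–4.4] extended it to all chains. Their main result is the Theorem below, and theirs is the only proof I know.

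That proof has three parts.

* Computations with permutations show that the bracket of chains is well defined and skew-commutative.
* The Jacobi and Leibniz identities are proved, using results of [DSK], when $R$ is the direct sum of a free and a torsion $\mathbb F[\partial]$-module. The general case is left to a "direct lengthy calculation", which is not given.
* The identity $[L_X,\iota_Y]=\iota_{[X,Y]}$ is checked by a further computation, starting from an explicit formula for $L_X$ in all degrees.

The proof below checks no Gerstenhaber axiom on chains, nor that the bracket respects their defining relations. It needs a formula for a Lie derivative only for generators of degree $0$ and $1$. Everything follows from one comparison with operators (Lemma 2). The new step is a reduction to the case where this comparison is faithful, by means of an $\mathbb F[\partial]$-free cover (Lemma 3). It removes the separate treatment of torsion and gives a complete proof for every $R$.

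The tools are classical. Derived brackets go back to Gelfand–Daletskii–Tsygan, Koszul and Kosmann-Schwarzbach; see [KS]. Comparison with the basic complex is used in [DSK] and [DHK]. The cover uses base change by a differential algebra [KLP, §1.3] and the standard Hopf-algebra argument that a tensor product with a free module is free. We prove all that we need of these. The only fact we quote is that the cochain complexes are complexes.

## 2. Definitions and statement

Let $\mathbb F$ be a field of characteristic $0$. A *Lie conformal algebra* is an $\mathbb F[\partial]$-module $R$ with a bilinear bracket $[a_\lambda b]\in R[\lambda]$ satisfying
$$[\partial a_\lambda b]=-\lambda[a_\lambda b],\qquad [a_\lambda\partial b]=(\partial+\lambda)[a_\lambda b],\qquad [a_\lambda b]=-[b_{-\lambda-\partial}a],$$
$$[a_\lambda[b_\mu c]]-[b_\mu[a_\lambda c]]=[[a_\lambda b]_{\lambda+\mu}c].$$
An *$R$-module* is an $\mathbb F[\partial]$-module $M$ with a bilinear action $a_\lambda m\in M[\lambda]$ satisfying
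$$(\partial a)_\lambda=-\lambda a_\lambda,\qquad a_\lambda\partial=(\partial+\lambda)a_\lambda,\qquad a_\lambda b_\mu-b_\mu a_\lambda=[a_\lambda b]_{\lambda+\mu}.$$
Throughout, $M$ is also a commutative associative algebra, not necessarily unital, on which $\partial$ and all $a_\lambda$ act by derivations.

**Cochains.** A *basic $k$-cochain* is a linear map $c:R^{\otimes k}\to M[\lambda_1,\dots,\lambda_k]$ with two properties.

* It is sesquilinear: $c(\dots,\partial a_i,\dots)=-\lambda_i\,c(\dots,a_i,\dots)$.
* It is skew-symmetric under simultaneous permutations of the $a_i$ and the $\lambda_i$.

These form a space $\widetilde C^k$. The space $C^k=C^k(R,M)$ is defined in the same way, with values in the quotient of $M[\lambda_1,\dots,\lambda_k]$ by the image of $\partial+\lambda_1+\dots+\lambda_k$.

We regard the variable $\lambda_i$ as attached to $a_i$. A bracket used as an argument carries the sum of the variables of its entries. On both spaces put
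$$
\begin{aligned}
(dc)(a_1,\dots,a_{k+1})={}&\sum_i(-1)^{i+1}{a_i}_{\lambda_i}\,c(a_1,\dots,\widehat{a_i},\dots,a_{k+1})\\
&+\sum_{i<j}(-1)^{j+1}c(a_1,\dots,[{a_i}_{\lambda_i}a_j],\dots,\widehat{a_j},\dots,a_{k+1}),
\end{aligned}\tag{1}
$$
where the bracket takes the place of $a_i$. Then $\widetilde C^\bullet$ and $C^\bullet$ are complexes ([BKV, Lemma 2.1], [DSK, §§1.1, 1.3]). The projection $q:\widetilde C^\bullet\to C^\bullet$ commutes with $d$.

**Chains.** Let $\partial$ and $a_\lambda$ act on $M[[x_1,\dots,x_h]]$ coefficientwise, and let $D$ be the derivation $\sum_i\partial_{x_i}-\partial$. Put
$$\widetilde T_h=R^{\otimes h}\otimes M[[x_1,\dots,x_h]],\qquad T_h=R^{\otimes h}\otimes\ker D\subset \widetilde T_h.$$
We regard $x_i$ as attached to the $i$-th factor $a_i$. The group $S_h$ permutes the factors together with their variables. Let $N_h\subset T_h$ be spanned by the elements
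$$a_1\otimes\cdots\partial a_i\cdots\otimes a_h\otimes\phi+a_1\otimes\cdots\otimes a_h\otimes\partial_{x_i}\phi,\qquad \sigma X-\operatorname{sign}(\sigma)X,$$
where $\phi\in\ker D$, $X\in T_h$ and $\sigma\in S_h$. The space of *$h$-chains* is $C_h=C_h(R,M)=T_h/N_h$. We write $\widetilde T$, $T$, $N$, $C_\bullet$ for the direct sums over $h$.

**Operations.** Take
$$X=a_1\otimes\cdots\otimes a_h\otimes\phi(x_1,\dots,x_h),\qquad Y=a_{h+1}\otimes\cdots\otimes a_k\otimes\psi(x_{h+1},\dots,x_k)$$
in $\widetilde T$. In any tensor the variables are understood to be renumbered in order. Following [DHK], define
$$X\wedge Y=a_1\otimes\cdots\otimes a_k\otimes\phi\psi,\tag{2}$$
$$
\begin{aligned}
[X,Y]={}&\sum_{i\le h<j}(-1)^{h+j+1}\,a_1\otimes\cdots[{a_i}_{\partial_{x_i}}a_j]\cdots\widehat{a_j}\cdots\otimes a_k\otimes\phi\psi\,\big|_{x_j=x_i}\\
&+\sum_{i\le h}(-1)^{h+i}\,a_1\otimes\cdots\widehat{a_i}\cdots\otimes a_k\otimes({a_i}_{\partial_{x_i}}\psi)\,\phi\,\big|_{x_i=0}\\
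&+\sum_{j>h}(-1)^{h+j}\,a_1\otimes\cdots\widehat{a_j}\cdots\otimes a_k\otimes({a_j}_{\partial_{x_j}}\phi)\,\psi\,\big|_{x_j=0}.
\end{aligned}\tag{3}
$$
Derivatives are taken before substitutions. For example, the series in the second line is
$$\sum_{n\ge0}\psi_n\phi_n,\qquad\text{where}\quad {a_i}_\lambda\psi=\sum_n\lambda^n\psi_n,\quad \phi_n=\partial_{x_i}^n\phi\,|_{x_i=0}.\tag{4}$$
Each coefficient of (4) is a finite sum, since $a_\lambda m$ is a polynomial for every $m\in M$.

For a polynomial $P\in M[\lambda_1,\dots,\lambda_l]$ with $l\ge h$, let
$$\langle\phi,P\rangle=\phi(\partial_{\lambda_1},\dots,\partial_{\lambda_h})P\,\big|_{\lambda_1=\dots=\lambda_h=0}.$$
The *contraction* of a basic $l$-cochain $c$ by $X$ is the basic $(l-h)$-cochain
$$(\iota_Xc)(b_1,\dots,b_{l-h})=(-1)^{h(h-1)/2}\,\langle\phi,\,c(a_1,\dots,a_h,b_1,\dots,b_{l-h})\rangle.\tag{5}$$
It is zero if $l<h$.

Parity $|\cdot|$ is degree mod $2$, and commutators of operators are supercommutators. A *Gerstenhaber algebra* is a supercommutative associative algebra with a bracket that is a Lie superbracket for the reversed parity and satisfies
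$$[X,Y\wedge Z]=[X,Y]\wedge Z+(-1)^{(|X|+1)|Y|}Y\wedge[X,Z].$$

**Theorem.** *Let $R$ be any Lie conformal algebra and let $M$ be as above.*

1. *Formulas (2) and (3) descend to $C_\bullet$ and make it a Gerstenhaber algebra, with product of degree $0$ and bracket of degree $-1$.*
2. *Formula (5) defines operators $\iota_X:C^l\to C^{l-h}$ for $X\in C_h$. With $L_X=[\iota_X,d]$, they satisfy*
$$\iota_{X\wedge Y}=\iota_X\iota_Y,\qquad [L_X,\iota_Y]=\iota_{[X,Y]},\qquad [L_X,L_Y]=L_{[X,Y]}.\tag{6}$$

*That is, $(C_\bullet(R,M),C^\bullet(R,M))$ is a $\mathbb Z_+$-graded calculus structure.*

## 3. Three preliminary observations

**Contractions by $T$ act on $C^\bullet$, and $N$ acts by zero.** The pairing satisfies $\langle\phi,\lambda_iP\rangle=\langle\partial_{x_i}\phi,P\rangle$ for $i\le h$. Hence
$$\langle\phi,(\partial+\lambda_1+\dots+\lambda_h)P\rangle=\partial\langle\phi,P\rangle+\langle D\phi,P\rangle.\tag{7}$$
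So for $X\in T$, formula (5) also defines an operator on $C^\bullet$, and $q\iota_X=\iota_Xq$. Sesquilinearity and skew-symmetry of cochains give $\iota_X=0$ on both complexes for $X\in N$.

**$T$ is closed under (2) and (3).** The condition $D\phi=0$ is preserved by products, by partial derivatives and by the substitution $x_j=x_i$. This covers (2) and the first line of (3).

In (4), $D\psi=0$ gives $D(a_\lambda\psi)=\lambda\,a_\lambda\psi$, that is, $D\psi_n=\psi_{n-1}$ with $\psi_{-1}=0$. Also $D\phi=0$ gives $D\phi_n=-\phi_{n+1}$. Thus $D\sum_n\psi_n\phi_n=0$. The third line of (3) is symmetric to the second.

**We may assume that $M$ has a unit.** Adjoin one, with $\partial1=0$ and $a_\lambda1=0$. As an $R$-module, $M$ is a direct summand of $\mathbb F1\oplus M$. Its chains and cochains therefore embed in those of $\mathbb F1\oplus M$, compatibly with all the formulas. So the Theorem for $\mathbb F1\oplus M$ implies the Theorem for $M$. From now on $M$ is unital.

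## 4. The bracket is a derived bracket

For operators $P,Q$ on a complex, put $\{P,Q\}=[[P,d],Q]$.

**Lemma 1** (cf. [KS]). *For homogeneous operators $P,Q,S$:*

* (a) $\{P,QS\}=\{P,Q\}S+(-1)^{(|P|+1)|Q|}Q\{P,S\}$;
* (b) $\{P,Q\}=-(-1)^{(|P|+1)(|Q|+1)}\{Q,P\}$ *if* $[P,Q]=0$;
* (c) $[\{P,Q\},d]=[[P,d],[Q,d]]$.

*Consequently, a supercommutative algebra of operators that is closed under $\{\cdot,\cdot\}$ is a Gerstenhaber algebra.*

*Proof.* Part (a) holds because commutation with $[P,d]$ is a superderivation. If $[P,Q]=0$, the Jacobi identity for operators gives $[[P,d],Q]=[P,[d,Q]]$, which is (b). Part (c) follows from the same identity and $[[P,d],d]=[P,d^2]=0$. Taking the commutator of (c) with $S$ gives the remaining axiom:
$$\{\{P,Q\},S\}=\{P,\{Q,S\}\}-(-1)^{(|P|+1)(|Q|+1)}\{Q,\{P,S\}\}.\qquad\square$$

**Lemma 2.** *For all $X,Y\in\widetilde T$, the following hold on $\widetilde C^\bullet$:*
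$$\iota_X\iota_Y=\iota_{X\wedge Y},\qquad[\iota_X,\iota_Y]=0,\qquad\{\iota_X,\iota_Y\}=\iota_{[X,Y]}.\tag{8}$$

*Proof.* **Generators.** Let $m\in M$ act on $\widetilde C^\bullet$ by multiplication. Let $I_\lambda(a)$ insert $a$, with variable $\lambda$, as the first argument of a cochain. The insertions anticommute with each other and commute with the multiplications.

Separating the terms with $i=1$ in (1) gives Cartan's formula
$$([I_\lambda(a),d]c)(a_1,\dots,a_l)=a_\lambda c(a_1,\dots,a_l)-\sum_jc(a_1,\dots,[a_\lambda a_j],\dots,a_l).$$
Since $R$ acts by derivations, (1) also gives
$$([m,d]c)(a_1,\dots,a_{l+1})=\sum_i(-1)^i({a_i}_{\lambda_i}m)\,c(a_1,\dots,\widehat{a_i},\dots,a_{l+1}).$$
From these two formulas we read off
$$\{I_\lambda(a),I_\mu(b)\}=I_{\lambda+\mu}([a_\lambda b]),\qquad\{I_\lambda(a),m\}=a_\lambda m,\qquad\{m,m'\}=0.$$

For $f\in\mathbb F[x]$ we have $\iota_{a\otimes f}=f(\partial_\lambda)I_\lambda(a)|_{\lambda=0}$. Moreover, for $f,g\in\mathbb F[x]$,
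$$\langle f(x)g(y),\lambda^nP(\lambda+\mu)\rangle=\langle f^{(n)}g,P\rangle.$$
Therefore
$$\{\iota_{a\otimes f},\iota_{b\otimes g}\}=\iota_{[a_{\partial_x}b]\otimes f(x)g(y)|_{y=x}},\qquad\{\iota_{a\otimes f},m\}=(a_{\partial_x}m)f(x)\,|_{x=0}.\tag{9}$$

**Polynomials.** Suppose that $\phi=m\prod_{i\le h}f_i(x_i)$ and $\psi=m'\prod_{j>h}f_j(x_j)$, with all $f_i\in\mathbb F[x]$. Put $\xi_i=\iota_{a_i\otimes f_i}$. The sign in (5) is the sign of reversing $h$ arguments, so
$$\iota_X=m\,\xi_1\cdots\xi_h,\qquad\iota_Y=m'\,\xi_{h+1}\cdots\xi_k.$$
This proves the first two identities in (8).

By (9), the derived brackets of the generators lie in the supercommutative algebra generated by all $m$ and $\iota_{a\otimes f}$. So Lemma 1(a) gives
$$\{\iota_X,\iota_Y\}=\{\iota_X,m'\}\,\xi_{h+1}\cdots\xi_k+\sum_{j>h}(-1)^{h+j+1}\{\iota_X,\xi_j\}\,m'\,\xi_{h+1}\cdots\widehat{\xi_j}\cdots\xi_k.$$
Parts (b) and (a) give
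$$
\begin{aligned}
\{\iota_X,m'\}&=\sum_{i\le h}(-1)^{h+i}\,m\,\{\xi_i,m'\}\,\xi_1\cdots\widehat{\xi_i}\cdots\xi_h,\\
\{\iota_X,\xi_j\}&=\sum_{i\le h}m\,\xi_1\cdots\{\xi_i,\xi_j\}\cdots\xi_h-\{\xi_j,m\}\,\xi_1\cdots\xi_h.
\end{aligned}
$$
By (9), the terms containing $\{\xi_i,\xi_j\}$, $\{\xi_i,m'\}$ and $\{\xi_j,m\}$ are the contractions by the first, second and third lines of (3), respectively. By linearity, (8) holds for all polynomials $\phi,\psi$.

**Power series.** Say that a sequence of series converges if each coefficient is eventually equal to that of the limit. Say that a sequence of basic cochains converges if the same holds for the value at each tuple of arguments.

A value of $dc$ depends on finitely many values of $c$. A value of $\iota_Xc$ depends on one value of $c$ and, since that value is a polynomial, on finitely many coefficients of $\phi$. Hence $dc$ is continuous in $c$, and $\iota_Xc$ is jointly continuous in $(\phi,c)$.

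Obtain $X_r,Y_r$ by truncating $\phi,\psi$ at degree $r$. Then $X_r\wedge Y_r$ and $[X_r,Y_r]$ are finite sums of tensors whose factors in $R$ do not depend on $r$. Their series converge to those in $X\wedge Y$ and $[X,Y]$, because each coefficient in (2) and (3) is a finite sum. Apply (8) for $X_r,Y_r$ to a cochain and let $r\to\infty$. $\square$

## 5. Proof of the Theorem when $R$ is free over $\mathbb F[\partial]$

Let $R=\mathbb F[\partial]\otimes U$. Every linear map $b:U^{\otimes h}\to M[\lambda_1,\dots,\lambda_h]$ extends uniquely to a sesquilinear map on $R^{\otimes h}$. Its signed average over $S_h$ is a basic cochain $\operatorname{Alt}b$. This has two consequences.

**The projection $q$ is onto.** Given $c\in C^h$, lift its restriction to $U^{\otimes h}$ to a map $b$ as above. Then $q(\operatorname{Alt}b)=\operatorname{Alt}c=c$.

**The kernel of $\iota:T\to\operatorname{End}\widetilde C^\bullet$ is exactly $N$.** We know that it contains $N$. Conversely, let $X\in T_h$ satisfy $\iota_X=0$. Using the first kind of relation in $N$, we may assume that $X=\sum_se_s\otimes\phi_s$, where $(e_s)$ is a basis of $U^{\otimes h}$. Using the second kind and averaging, we may also assume that $X$ is skew-symmetric. Then for every $b$,
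$$0=\iota_X(\operatorname{Alt}b)=\pm\sum_s\langle\phi_s,b(e_s)\rangle\quad\text{in }\widetilde C^0=M.$$
Let $b$ send one $e_s$ to $\lambda_1^{n_1}\cdots\lambda_h^{n_h}$ and the other basis vectors to $0$. We find that the coefficient of $x_1^{n_1}\cdots x_h^{n_h}$ in $\phi_s$ vanishes. Hence all $\phi_s$ are zero, as required.

By Lemma 2, $\iota$ takes (2) to composition and (3) to the derived bracket. Its kernel $N$ is therefore an ideal of $T$ for both operations. Moreover, $C_\bullet=T/N$ is isomorphic to $\iota(T)$, a supercommutative algebra of operators closed under the derived bracket. By Lemma 1 it is a Gerstenhaber algebra.

On $\widetilde C^\bullet$, the first two identities in (6) are Lemma 2, and the third is then Lemma 1(c). They pass to $C^\bullet$ because $q$ is onto and commutes with $d$ and with $\iota_X$ for $X\in T$. $\square$

## 6. Proof of the Theorem in general

**Lemma 3.** *Every Lie conformal algebra $R$ is a quotient of a Lie conformal algebra $R'$ that is free as an $\mathbb F[\partial]$-module.*

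*Proof.* Let $A$ be the algebra of polynomials **without constant term** in $u_0,u_1,\dots$, with the derivation $\partial u_n=u_{n+1}$. Put $R'=R\otimes A$, with $\partial'=\partial\otimes1+1\otimes\partial$ and
$$[(a\otimes f)_\lambda(b\otimes g)]=[a_{\lambda+\alpha}b]\otimes fg.$$
Here $\alpha$ denotes $\partial$ acting on $f$ alone.

Let $\beta$ denote $\partial$ acting on $g$ alone. Then $\partial'$ acts as $\partial+\alpha$ on the first entry, as $\partial+\beta$ on the second, and as $\partial+\alpha+\beta$ on their bracket, where $\partial$ now acts on the factor $R$. So each axiom for $R'$ is the corresponding axiom for $R$ with $\lambda,\mu$ replaced by $\lambda+\alpha,\mu+\beta$.

The algebra homomorphism $\varepsilon:A\to\mathbb F$ with $\varepsilon(u_0)=1$ and $\varepsilon(u_n)=0$ for $n>0$ satisfies $\varepsilon\partial=0$. Hence $\pi=1\otimes\varepsilon:R'\to R$ is a surjective homomorphism.

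It remains to prove that $R'$ is free. The map $\partial$ is injective on $A$: if $u_n$ is the last variable occurring in $f\ne0$, then the coefficient of $u_{n+1}$ in $\partial f$ is $\partial f/\partial u_n\neq0$. Grade $A$ by $\deg u_n=n$, and choose a graded complement $V$ of $\partial A$. Induction on the degree gives $A=\bigoplus_{n\ge0}\partial^nV$. For $a\in R$ and $v\in V$,
$$\partial'^{\,n}(a\otimes v)\equiv a\otimes\partial^nv\quad\text{modulo}\quad\bigoplus_{r<n}R\otimes\partial^rV.$$
By triangularity, the natural map $\mathbb F[\partial']\otimes(R\otimes V)\to R'$ is bijective. $\square$

Now take such a cover $\pi:R'\to R$, and let $R'$ act on $M$ through $\pi$. By Section 5, the Theorem holds for $(R',M)$.

The induced map $\pi_*:T(R')\to T(R)$ is onto, preserves (2) and (3), and maps $N(R')$ onto $N(R)$. Hence $N(R)$ is an ideal for both operations, and $C_\bullet(R,M)$ is a quotient of the Gerstenhaber algebra $C_\bullet(R',M)$. This proves part 1.

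The pullback $\pi^*:C^\bullet(R,M)\to C^\bullet(R',M)$ is injective. By (1) and (5),
$$\pi^*d=d\,\pi^*,\qquad\pi^*\iota_{\pi_*X}=\iota_X\,\pi^*\quad(X\in T(R')).$$
So the identities (6) for $R'$ restrict to the identities (6) for $R$. This proves part 2 and completes the proof of the Theorem. $\blacksquare$

**Remark (reduction by $\partial$).** Let $R$ be free over $\mathbb F[\partial]$, let $M$ be unital, and let $\partial$ act on $\widetilde C^k$ as $\partial+\sum_i\lambda_i$. Section 5 also shows that the calculus of the Theorem is the reduction by $\partial$ of the calculus $(\iota(\widetilde T),\widetilde C^\bullet)$.

Indeed, if $qc=0$, then $c=(\partial+\sum_i\lambda_i)b$ on $U^{\otimes k}$ for some $b$, so $c=\partial\operatorname{Alt}b$. Thus $C^\bullet=\widetilde C^\bullet/\partial\widetilde C^\bullet$. Next, (7) says that $[\iota_X,\partial]=\iota_{DX}$. For skew-symmetric $X=\sum_s e_s\otimes\phi_s$ in $\widetilde T$, the test cochains of Section 5 show that this vanishes exactly when all $D\phi_s=0$. Thus $C_\bullet$ is the algebra of contractions commuting with $\partial$.

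Expanding cochains in powers of the $\lambda_i$ translates this description into the language of annihilation Lie algebras and of the variational complex used in [DHK, §§4.5, 5.2].

## References

Section numbers and descriptions of proofs refer to the arXiv versions.

[BKV] B. Bakalov, V. G. Kac, A. A. Voronov, *Cohomology of conformal algebras*, Comm. Math. Phys. 200 (1999), 561–598. arXiv:math/9803022.

[DHK] A. De Sole, P. Hekmati, V. G. Kac, *Calculus structure on the Lie conformal algebra complex and the variational complex*, J. Math. Phys. 52 (2011), 053510. arXiv:1007.3707.

[DSK] A. De Sole, V. G. Kac, *Lie conformal algebra cohomology and the variational complex*, Comm. Math. Phys. 292 (2009), 667–719. arXiv:0812.4897.

[KLP] V. G. Kac, M. Lau, A. Pianzola, *Differential conformal superalgebras and their forms*, Adv. Math. 222 (2009), 809–861. arXiv:0805.4243.

[KS] Y. Kosmann-Schwarzbach, *Derived brackets*, Lett. Math. Phys. 69 (2004), 61–87. arXiv:math/0312524.
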